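\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the uniform level bound\\
in similarity testing for ergodic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiscale similarity test of Brutsche and Rohde for the drift of a scalar
ergodic diffusion is calibrated by a Gaussian supremum that asymptotically
dominates the test statistic, uniformly over the composite null. We give a
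short, self-contained proof of this bound, with the same constant. One union
bound disposes of the small bandwidths, and a compactness argument treats the
others. Like the original proof, ours needs the kernel to be positive almost
everywhere on an interval. The original statement omits this condition. We show
that the bound is false without it, and we give a substitute that holds for
every non-negative kernel of bounded variation.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
The drift of a diffusion model is seldom believed to be known exactly. A more
realistic question is whether the true drift $b$ stays within a tolerance
$\eta$ of a reference drift $b_0$ and, if not, where it leaves this band. Given
a path of $dX_s=b(X_s)\,ds+\sigma\,dW_s$ up to time $T$, Brutsche and Rohde
\cite{BR} test
\[
H_0:\ \sup_{|x|\le A}|b(x)-b_0(x)|\le\eta
\]
with a multiscale statistic of the type introduced in \cite{DS} and developed
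further in \cite{DW}, \cite{SMD} and \cite{KM}, among others. The difficulty is
the choice of a critical value. The noise in the local statistics depends on
$b$ through the invariant density, so there is no evident least favourable
drift.

The main theorem of \cite{BR}, Theorem~4.1 there, solves this problem by an
explicit stochastic upper bound that is uniform over $H_0$. Its proof fills
three appendices. It extends the chaining theorem of \cite{DW} to random
metrics, builds a theory of uniform weak convergence in $l_\infty$, derives a
uniform limit theorem for the multiscale statistic, and then controls the
Gaussian limits for drifts that are close to $b_0\pm\eta$ on a window. We know
of no other proof.

\paragraph{Main contributions}
\begin{itemize}
\item[(i)] We prove the bound (Theorem~\ref{thm:main}) without any of these
four steps, using only textbook stochastic calculus. Two observations make this
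possible. First, the noise in all local statistics is a linear function of one
process $F_T$ on $[-A,A]$. A crude modulus of continuity of $F_T$ reduces the
small bandwidths to a union bound. Second, we let the \emph{drifts} converge
weakly before comparing any Gaussian variables. In the limit, only windows on
which the drift \emph{equals} $b_0+\eta$ or $b_0-\eta$ survive, and on those the
comparison is an identity.

\item[(ii)] We clarify the assumption on the kernel. The proof in \cite{BR}
uses that the kernel is positive almost everywhere on $[-1,1]$, although the
statement does not say so. Theorem~\ref{thm:main} covers all these kernels and
some more. The statement without any such condition is false
(Proposition~\ref{prop:false}). A less explicit bound remains true for all
kernels (Proposition~\ref{prop:all}).
\end{itemize}

Several ideas come from earlier work. We keep from \cite{BR} the distinction
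between small, interior and boundary windows, the cancellation of normalising
constants on boundary windows, the comparison of the penalties, and the argument
that the bound is non-negative. Combining a net with a modulus of continuity is
the strategy of \cite{DS}, and integration by parts against a kernel of bounded
variation is a familiar device, cf.\ \cite{SMD}. The process $F_T$ is the score
marked empirical process of \cite{NN}, where its limit is found for a fixed
drift. Our local time estimate uses the martingale representation in
\cite{Kut}; see \cite{VZ} and \cite{AS} for much finer results. The tail bound
comes from the method of mixtures of \cite{RS} and \cite{PKL}. Subsequences and
contact sets are established tools for uniform size control in econometrics, see
\cite{ACG} and \cite{LSW}. No result of \cite{BR} is used.

Section~\ref{sec:model} fixes the setting, and Section~\ref{sec:test} states the
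results. Section~\ref{sec:route} reduces Theorem~\ref{thm:main} to two lemmas
and a limiting argument, which are given in
Appendices~\ref{app:local}--\ref{app:main}. The counterexample in
Appendix~\ref{app:false} is not needed for the theorem.

\section{Model and notation}\label{sec:model}

Fix $A,\gamma,\sigma>0$ and $C\ge1$, and put $I=[-A,A]$. The class
$\Sigma=\Sigma(C,A,\gamma,\sigma)$ consists of the locally Lipschitz functions
$b$ with $|b(x)|\le C(1+|x|)$ on $\R$ and
$\sigma^{-2}b(x)\operatorname{sign}(x)\le-\gamma$ for $|x|\ge A$. Under $\Pr_b$,
the process $X$ is the stationary solution of $dX_s=b(X_s)\,ds+\sigma\,dW_s$.
Its invariant density is
\[
q_b(x)\propto\exp\Big(2\sigma^{-2}\int_0^x b(u)\,du\Big).
\]
We write $\ell_T$ for the continuous occupation density, that is, the local time
divided by $\sigma^2T$, so that $T^{-1}\int_0^Tf(X_s)\,ds=\int f\ell_T$.

Throughout, $\eta\ge0$ and
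$b_0\in\Sigma(C/2-\eta,A,\gamma+\eta/\sigma^2,\sigma)$. Then
$b_0\pm\eta\in\Sigma$, and we abbreviate $q_\pm=q_{b_0\pm\eta}$. With
$\|\cdot\|_I$ the supremum norm on $I$, the null hypothesis is
\[
H_0=\{b\in\Sigma:\|b-b_0\|_I\le\eta\}.
\]

A \emph{kernel} is a function $K:\R\to[0,1]$ of bounded variation that vanishes
outside $[-1,1]$ and has $\int K>0$. A \emph{window} is an element $\tau=(y,h)$
of
\[
\cT=\{(y,h):0<h\le A,\ |y|\le A-h\}.
\]
We put $K_\tau(x)=K((x-y)/h)$ and $|\tau-\tau'|=|y-y'|+|h-h'|$. For a weight
$p\ge0$ on $I$, let
\[
\|f\|_p^2=\int_If^2p,\qquad
\Upsilon_p(\tau)=\sqrt{2\log\big(\|\1_I\|_p^2/\|K_\tau\|_p^2\big)}.
\]
The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on
$C,A,\gamma,\sigma$ and $K$.

\section{The similarity test and its level}\label{sec:test}

The test statistic of \cite{BR} is
\[
T_T^\eta=\sup_{\tau\in\cT\cap\mathbb{Q}^2}\left(
\frac{\big|\int_0^TK_\tau(X_s)\,(dX_s-b_0(X_s)\,ds)\big|
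-\eta\int_0^TK_\tau(X_s)\,ds}
{\sigma\big(\int_0^TK_\tau(X_s)^2\,ds\big)^{1/2}}
-\Upsilon_{\ell_T}(\tau)\right),
\]
where a term with vanishing denominator counts as zero. Let $B$ be a Brownian
motion on $I$. For continuous $p>0$ define
\[
Y_p(\tau)=\frac{\big|\int_IK_\tau\sqrt p\,dB\big|}{\|K_\tau\|_p}
-\Upsilon_p(\tau),\qquad
U_1=\sup_{\cT}Y_{q_+},\qquad U_2=\sup_{\cT}Y_{q_-}.
\]
Multiplying $p$ by a constant does not change $Y_p$. We work with the continuous
version of $Y_p$ provided by \eqref{eq:fubini}, so the suprema are the same as
those over rational windows.

\begin{thm}\label{thm:main}
Let $K$ be a kernel with the following property:
\begin{equation}\tag{P}\label{eq:P}
\text{up to a null set, $\{K>0\}$ is an interval.}
\end{equation}
Then, for every $r\in\R$,
\begin{equation}\label{eq:main}
\limsup_{T\to\infty}\ \sup_{b\in H_0}\Pr_b\big(T_T^\eta\ge r\big)
\le\Pr\Big(U_1\vee U_2+4\sqrt{A\eta/\sigma^2}\ge r\Big).
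\end{equation}
\end{thm}

\begin{remark}[The assumption on the kernel]
Theorem~4.1 of \cite{BR} asserts \eqref{eq:main} for all continuous kernels.
Step~(ii) of its proof bounds $\int_EK$ away from zero over all sets
$E\subset[-1,1]$ of a given small measure. This is possible only if $K>0$ almost
everywhere on $[-1,1]$, which implies \eqref{eq:P}. The kernels
$(1-|x|^\beta)_+$ and $\frac{15}{16}(1-x^2)_+^2$ used in \cite{BR} satisfy
\eqref{eq:P}. We do not need continuity, so the rectangular kernel is covered
as well.
\end{remark}

The theorem follows from a bound that holds for every kernel. For Borel
$g:I\to[-\eta,\eta]$ put
\[
p_g(z)=\exp\Big(2\sigma^{-2}\int_0^z(b_0+g)\Big),\qquad
D_g(\tau)=\min_\pm\int K_\tau\,(\eta\pm g)\ \ge0 .
\]
Thus $D_g(\tau)$ measures the distance of the drift $b_0+g$ from the boundary of
the null on the window $\tau$. With $\sup\emptyset=-\infty$, let
\[
S_g=\sup\{Y_{p_g}(\tau):\tau\in\cT,\ D_g(\tau)=0\}.
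\]

\begin{proposition}\label{prop:all}
For every kernel and every $r>0$,
\[
\limsup_{T\to\infty}\ \sup_{b\in H_0}\Pr_b\big(T_T^\eta\ge r\big)
\le\sup_{|g|\le\eta}\Pr(S_g\ge r).
\]
\end{proposition}

Condition \eqref{eq:P} enters only in passing from $S_g$ to $U_1\vee U_2$. It
cannot be dropped there.

\begin{proposition}\label{prop:false}
For every $\alpha\in(0,1)$ there are $C,A,\gamma,\sigma,\eta$ and $b_0$ as in
Section~\ref{sec:model}, a Lipschitz kernel, a drift $b\in H_0$ and $r>0$ such
that
\[
\Pr\Big(U_1\vee U_2+4\sqrt{A\eta/\sigma^2}\ge r\Big)\le\alpha
\qquad\text{and}\qquad
\liminf_{T\to\infty}\Pr_b\big(T_T^\eta\ge r\big)\ge1-\alpha .
\]
\end{proposition}

\section{Route of the proof of Theorem~\ref{thm:main}}\label{sec:route}

For bounded $f$ and $z\in I$, define
\[
M_T(f)=\frac1{\sqrt T}\int_0^Tf(X_s)\,dW_s,\qquad
F_T(z)=M_T(\1_{[-A,z]}),\qquad G_p(z)=\int_{-A}^z\sqrt p\,dB .
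\]
The quadratic variation of $M_T(f)$ is $\int f^2\ell_T$.

\begin{lemma}\label{lem:local}
Uniformly in $b\in\Sigma$ and $T\ge1$, we have $q_b\asymp1$ on $I$ and
$\E_b\|\ell_T-q_b\|_I^4\lesssim T^{-2}$. The processes $F_T$ have continuous
versions, and their laws form a tight family on $C(I)$.
\end{lemma}

In particular, the event $\cC_T=\{q_b/2\le\ell_T\le2q_b\text{ on }I\}$ has
probability tending to one uniformly in $b$, and $\ell_T\asymp1$ on $I$ when it
occurs.

Let $\nu=-dK$, a finite signed measure on $[-1,1]$ of total mass zero. Then
$K_\tau=\int\1_{[-A,y+hu]}\,\nu(du)$ almost everywhere. For $\varphi\in C(I)$
write $\varphi[\tau]=\int\varphi(y+hu)\,\nu(du)$. The stochastic Fubini theorem
gives, almost surely for each $\tau$,
\begin{equation}\label{eq:fubini}
M_T(K_\tau)=F_T[\tau],\qquad\int_IK_\tau\sqrt p\,dB=G_p[\tau].
\end{equation}
The same representation shows that
\begin{equation}\label{eq:lip}
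\int|K_\tau-K_{\tau'}|\lesssim|\tau-\tau'|,\qquad
\big|\varphi[\tau]-\varphi[\tau']\big|\lesssim
\sup_{|z-z'|\le|\tau-\tau'|}|\varphi(z)-\varphi(z')| .
\end{equation}

Put $\hat Y_T(\tau)=|F_T[\tau]|/\|K_\tau\|_{\ell_T}-\Upsilon_{\ell_T}(\tau)$ on
$\cC_T$, and $\hat Y_T=0$ otherwise. Let $b\in H_0$ and $g=b-b_0$. By the
equation for $X$, the fraction in the definition of $T_T^\eta$ equals
\begin{equation}\label{eq:exact}
\frac1{\|K_\tau\|_{\ell_T}}\max_\pm\Big(\pm F_T[\tau]
-\frac{\sqrt T}{\sigma}\int K_\tau\,(\eta\mp g)\,\ell_T\Big).
\end{equation}
Both integrands are non-negative, and $\|K_\tau\|_{\ell_T}\le1$. Hence there is
a constant $c>0$ such that
\begin{equation}\label{eq:key}
T_T^\eta\le\sup_{\tau\in\cT}\Big(\hat Y_T(\tau)-c\sqrt T\,D_{b-b_0}(\tau)\Big)
\qquad\text{on }\cC_T .
\end{equation}
Small windows hardly ever push this supremum above a positive level.

\begin{lemma}\label{lem:small}
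For every $r>0$,
\[
\pi(\delta):=\sup_{T\ge1}\ \sup_{b\in\Sigma}
\Pr_b\Big(\sup_{\tau\in\cT:\,h<\delta}\hat Y_T(\tau)\ge r\Big)
\longrightarrow0\qquad(\delta\downarrow0).
\]
\end{lemma}

The remaining windows form a compact set, on which $\hat Y_T$ is a continuous
function of $(F_T,\ell_T)$. Along a subsequence of drifts, $\hat Y_T$ converges
there to some $Y_{p_g}$, and the factor $\sqrt T$ in \eqref{eq:key} removes all
windows with $D_g(\tau)>0$. This gives Proposition~\ref{prop:all}. Under
\eqref{eq:P}, the weight $p_g$ is proportional to $q_+$ or to $q_-$ wherever a
surviving $K_\tau$ is positive, which gives the theorem.

\appendix

\section{Local time: proof of Lemma~\ref{lem:local}}\label{app:local}

We use Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} in the following form. If
$\E|R(z)-R(z')|^4\le L|z-z'|^2$ on $I$, then $R$ has a continuous version whose
$\frac18$-H\"older seminorm has fourth moment $\lesssim L$.

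Let $q=q_b$, with distribution function $Q$. The derivative of $\log q$ is
$O(1)$ on $I$, at most $-2\gamma$ to the right of $I$, and at least $2\gamma$ to
the left. Hence $q\asymp1$ on $I$ and $q(x)\lesssim e^{-2\gamma|x|}$. Moreover,
$1-Q\le q/(2\gamma)$ on $[A,\infty)$ and $Q\le q/(2\gamma)$ on $(-\infty,-A]$.
The functions
\[
w_z(x)=\frac{2\,(\1_{\{x>z\}}-Q(x))}{\sigma^2q(x)},\qquad z\in I,
\]
therefore satisfy $|w_z|\lesssim1$ and $|w_z-w_{z'}|\lesssim\1_{[z,z']}$ for
$z<z'$. As distributions, they solve
$\frac{\sigma^2}2w_z'+bw_z=\delta_z/q(z)-1$. The It\^o--Tanaka formula for a
primitive of $w_z$ gives
\[
R(z):=\sqrt T\Big(\frac{\ell_T(z)}{q(z)}-1\Big)
=\frac1{\sqrt T}\int_{X_0}^{X_T}w_z(x)\,dx-\sigma M_T(w_z).
\]
The Burkholder--Davis--Gundy inequality states that
$\E_bM_T(f)^4\lesssim\E_b(\int f^2\ell_T)^2$. Since $X_0$ and $X_T$ have density
$q$, we obtain $\E_bR(z)^4\lesssim1$, and thus $\E_b\ell_T(z)^2\lesssim1$ on
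$I$. Applying the inequality again,
\[
\E_b|R(z)-R(z')|^4+\E_b|F_T(z)-F_T(z')|^4
\lesssim|z-z'|^4+\E_b\Big(\int_z^{z'}\ell_T\Big)^2\lesssim|z-z'|^2 .
\]
Kolmogorov's criterion yields $\E_b\|R\|_I^4\lesssim1$. As $F_T(-A)=0$, it also
yields the continuity and tightness of $F_T$. \qed

\section{Small bandwidths: proof of Lemma~\ref{lem:small}}\label{app:small}

\emph{Step (i): a tail bound.} Let $f$ be bounded and supported in $I$, with
$v=\|f\|_{q_b}^2>0$. Put $M=M_T(f)$, $V=\|f\|_{\ell_T}^2$ and
$Z(f)=|M|/\sqrt V$, and let $x\ge1$. Averaging
$\E_b\exp(\lambda M-\lambda^2V/2)\le1$ over $\lambda\sim N(0,x^2/v)$ gives
\[
\E_b\Big[(1+x^2V/v)^{-1/2}\exp\Big(\frac{M^2}{2(V+v/x^2)}\Big)\Big]\le1 .
\]
On $\cC_T$ we have $v/2\le V\le2v$. If also $Z(f)>x$, the integrand is at least
$(3x^2)^{-1/2}e^{x^2/2-1}$. Therefore
\begin{equation}\label{eq:tail}
\Pr_b\big(\cC_T\cap\{Z(f)>x\}\big)\le5x\,e^{-x^2/2}.
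\end{equation}

\emph{Step (ii): the union bound.} For $k\ge1$ let $x_k=\sqrt{2k\log2}$ and
$\cT_k=\{\tau\in\cT:2^{-k-1}<h\le2^{-k}\}$. Choose a $k^{-4}2^{-k}$-net
$\mathcal N_k\subset\cT_k$ with $O(k^82^k)$ points. Let $E_k$ be the event that
$Z(K_\tau)>x_k+r/2$ for some $\tau\in\mathcal N_k$, or $Z(\1_J)>k$ for some
dyadic interval $J\subset I$ of length $2^{-k}$. By \eqref{eq:tail} and
$e^{-x_k^2/2}=2^{-k}$,
\[
\Pr_b(\cC_T\cap E_k)\lesssim k^8(x_k+r)\,e^{-rx_k/2}+2^kk\,e^{-k^2/2}.
\]
The right side is summable in $k$ and depends on neither $b$ nor $T$. It
therefore suffices to show that, for all large $m$, we have
$\hat Y_T\le3r/4$ on $\bigcup_{k\ge m}\cT_k$ whenever
$\cC_T\setminus\bigcup_{k\ge m}E_k$ occurs.

\emph{Step (iii): from the net to all windows.} Assume that this event occurs. A
subinterval of $I$ of length at most $s\le2^{-m}$ is, up to endpoints, the union
of its maximal dyadic subintervals, and there are at most two of each length.
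Since $F_T$ is continuous,
\[
\sup_{|z-z'|\le s}|F_T(z)-F_T(z')|\lesssim\sum_{j:\,2^{-j}\le s}j\,2^{-j/2}
\lesssim\sqrt s\,\log(1/s).
\]
Let $\tau\in\cT_k$ with $k\ge m$, and let $\tau'$ be a nearest point of
$\mathcal N_k$. Taking $s=k^{-4}2^{-k}$ and using \eqref{eq:lip}, we get
\[
\big|F_T[\tau]-F_T[\tau']\big|\lesssim k^{-1}2^{-k/2},\qquad
\big|\|K_\tau\|_{\ell_T}^2-\|K_{\tau'}\|_{\ell_T}^2\big|\lesssim k^{-4}2^{-k}.
\]
Also $\|K_\tau\|_{\ell_T}^2\asymp2^{-k}$ and $\|\1_I\|_{\ell_T}\asymp1$, so
$\Upsilon_{\ell_T}(\tau)^2=x_k^2+O(1)$. Consequently
\[
\hat Y_T(\tau)\le\big(1+O(k^{-4})\big)\Big(x_k+\frac r2\Big)+O(k^{-1})
-x_k+O(k^{-1/2}),
\]
which is at most $3r/4$ once $m$ is large. \qed

\section{Proofs of Proposition~\ref{prop:all} and Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
\emph{Step (i): passing to a subsequence.} Choose $T_n\to\infty$ and
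$b_n\in H_0$ such that $\Pr_{b_n}(T_{T_n}^\eta\ge r)$ converges to the limit
superior in question. We may assume that $g_n=b_n-b_0$ converges weakly in
$L^2(I)$ to some $g$ with $|g|\le\eta$, and that $q_{b_n}(0)$ converges. The
functions $q_{b_n}=q_{b_n}(0)\,p_{g_n}$ on $I$ and $D_{g_n}$ on $\cT$ converge
pointwise and have bounded Lipschitz constants. Hence $D_{g_n}\to D_g$ and
$q_{b_n}\to q$ uniformly, where $q$ is a positive multiple of $p_g$. By
Lemma~\ref{lem:local}, $\|\ell_{T_n}-q\|_I\to0$ in probability.

\emph{Step (ii): the Gaussian limit.} Let $f$ be a step function supported in
$I$. The quadratic variation $V_n=\|f\|_{\ell_{T_n}}^2$ is bounded by
$\|f\|_I^2$, so $\E_{b_n}\exp(iM_{T_n}(f)+V_n/2)=1$. Since $V_n\to\|f\|_q^2$ in
probability, it follows that
$\E_{b_n}\exp(iM_{T_n}(f))\to\exp(-\|f\|_q^2/2)$. This identifies the
finite-dimensional limits of $F_{T_n}$. By tightness,
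\begin{equation}\label{eq:clt}
(F_{T_n},\ell_{T_n})\Longrightarrow(G_q,q)\qquad\text{in }C(I)\times C(I).
\end{equation}
Fix $\delta\in(0,A)$ and let $\cT^\delta=\{\tau\in\cT:h\ge\delta\}$. The map that
sends $(\varphi,p)$ to the function
$\tau\mapsto|\varphi[\tau]|/\|K_\tau\|_p-\Upsilon_p(\tau)$ is continuous from
$C(I)\times\{p\in C(I):p>0\}$ to $C(\cT^\delta)$. Hence
$\hat Y_{T_n}\Rightarrow Y_q=Y_{p_g}$ in $C(\cT^\delta)$.

\emph{Step (iii): only the zeros of $D_g$ matter.} For $\theta\ge0$ let
$\mathcal A_\theta=\{\tau\in\cT^\delta:D_g(\tau)\le\theta\}$. If $\theta>0$ and
$n$ is large, then $D_{g_n}\ge\theta/2$ on
$\cT^\delta\setminus\mathcal A_\theta$. So \eqref{eq:key} gives, on $\cC_{T_n}$,
\[
T_{T_n}^\eta\le\max\Big\{\sup_{h<\delta}\hat Y_{T_n},\
\sup_{\mathcal A_\theta}\hat Y_{T_n},\
\sup_{\cT^\delta}\hat Y_{T_n}-c\sqrt{T_n}\,\theta/2\Big\}.
\]
The third entry tends to $-\infty$ in probability. By Lemma~\ref{lem:small} and
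the portmanteau theorem,
\[
\lim_n\Pr_{b_n}\big(T_{T_n}^\eta\ge r\big)
\le\pi(\delta)+\Pr\Big(\sup_{\mathcal A_\theta}Y_{p_g}\ge r\Big).
\]
As $\theta\downarrow0$, the compact sets $\mathcal A_\theta$ decrease to
$\mathcal A_0$, so the last supremum decreases to
$\sup_{\mathcal A_0}Y_{p_g}\le S_g$. Letting $\delta\downarrow0$ finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=A\eta/\sigma^2$, and let first $r>0$. By Proposition~\ref{prop:all}, it
suffices to show that $S_g\le U_1\vee U_2+4\sqrt a$ almost surely for each $g$.

If $D_g(\tau)=0$, then $g=\eta$ almost everywhere on $\{K_\tau>0\}$, or the same
holds with $-\eta$. Consider the windows of the first kind. By \eqref{eq:P}, the
set $\{K_\tau>0\}$ is an interval up to a null set, and $p_g/q_+$ is constant on
this interval. The constant cancels:
\[
\frac{G_{p_g}[\tau]}{\|K_\tau\|_{p_g}}=\frac{G_{q_+}[\tau]}{\|K_\tau\|_{q_+}} .
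\]
By continuity, this holds almost surely for all these windows at once.

The function $\log(p_g/q_+)$ has Lipschitz constant at most $4\eta/\sigma^2$, so
its oscillation on $I$ is at most $8a$. Thus
$\Upsilon_{q_+}^2\le\Upsilon_{p_g}^2+16a$, which implies
$\Upsilon_{q_+}\le\Upsilon_{p_g}+4\sqrt a$. Hence
$Y_{p_g}(\tau)\le U_1+4\sqrt a$. In the same way,
$Y_{p_g}(\tau)\le U_2+4\sqrt a$ for the windows of the second kind.

For $r\le0$ we show that the right side of \eqref{eq:main} equals one. Cut $I$
into $m$ windows with $h=A/m$. The corresponding variables
$G_{q_+}[\tau]/\|K_\tau\|_{q_+}$ are independent and standard normal, so their
maximum is $\sqrt{2\log m}+o_\Pr(1)$. Their penalties are
$\sqrt{2\log m+O(1)}$. Letting $m\to\infty$ gives $U_1\ge0$ almost surely.
\end{proof}

\section{Kernels with gaps: proof of Proposition~\ref{prop:false}}
\label{app:false}

We take a kernel with three separated bumps, the middle one low and rapidly
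oscillating. Under $q_\pm$ an outer bump always dominates, so $U_1$ and $U_2$
hardly notice the oscillation. A drift that changes inside a gap can make the
middle bump dominate at no cost in $D_g$.

We use three facts about a centred Gaussian process $\xi$ with continuous paths
and unit variances \cite[Theorems~1.3.3, 2.1.1 and 2.2.1]{AT}.
\begin{itemize}
\item (Dudley) If $N(u)$ denotes the covering number for the $L^2$-distance,
then $\E\sup|\xi|\le c_0(1+\int_0^2\sqrt{\log N(u)}\,du)$ with an absolute
constant $c_0\ge1$.
\item (Borell--TIS) For $x>0$, $\Pr(\sup|\xi|>\E\sup|\xi|+x)\le e^{-x^2/2}$.
\item (Slepian) Increasing the correlations makes $\sup\xi$ stochastically
smaller.
\end{itemize}

Let $\epsilon=1/(200c_0)$, and choose $\eta$ with
$e^{-0.2\eta}+e^{-0.9\eta}\le\epsilon^2/2$. Take $\sigma^2=A=2$, $\gamma=1$ and
$C=4\eta+4$. Let $b_0$ be odd, zero on $[0,2-(\eta+2)^{-1}]$, equal to
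$-(\eta+2)$ on $[2,\infty)$, and linear in between. Then $b_0$ is admissible,
and $-\frac12\le\int_0^zb_0\le0$ on $I$. With $\phi(u)=(\frac12-5|u|)_+$ and a
large integer $n$, let $K=K^0+K^1$, where
\[
K^0(u)=\phi(u+0.9)+\phi(u-0.9)+\epsilon\phi(u),\qquad
K^1(u)=\epsilon\phi(u)\cos(n^4u).
\]
In this appendix, $c$ and all implied constants are independent of $n$.

\emph{Step (i): $U_1\vee U_2\le\frac14\sqrt{\log n}+O_\Pr(1)$.} Let $q=q_\pm$,
so that $q(z)\propto\exp(\pm\eta z+\int_0^zb_0)$. One outer bump is shifted in
the direction in which $e^{\pm\eta z}$ grows. Hence
$\|K_\tau\|_q^2\ge e^{-1/2}\|\phi_\tau\|_q^2$, and so
$\|K_\tau^1\|_q\le2\epsilon\|K_\tau\|_q$. It follows that
$f_\tau=K_\tau/\|K_\tau\|_q$ lies within $4\epsilon$ of
$K_\tau^0/\|K_\tau^0\|_q$.

For $k\ge0$, split the windows with $2^{-k}<h\le2^{1-k}$ into $4\cdot2^k$
blocks, in each of which $y$ ranges over an interval of length $2^{-k}$. On a
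block, $\|K_\tau\|_q^2\asymp\|K_\tau^0\|_q^2\asymp2^{-k}$. The Lipschitz
constants of $K$ and $K^0$ are $O(n^4)$ and $O(1)$. Within a block we therefore
have
\[
\|f_\tau-f_{\tau'}\|_q\le
\min\big\{cn^42^k|\tau-\tau'|,\ 8\epsilon+c\,2^k|\tau-\tau'|\big\}.
\]
The covering numbers of a block for the process
$\xi(\tau)=\int f_\tau\sqrt q\,dB$ are thus at most $(cn^4/u)^2$ for all
$u\le2$, and at most $(c/u)^2$ for $16\epsilon\le u\le2$. By Dudley's bound,
\[
\E\sup_{\text{block}}|\xi|\le16c_0\epsilon\sqrt{8\log n}+c
\le\tfrac14\sqrt{\log n}+c .
\]
On these blocks $\Upsilon_q\ge x_k-c$, with $x_k=\sqrt{2k\log2}$. The
Borell--TIS inequality gives
\[
\Pr\Big(\sup_{\cT}Y_q>\tfrac14\sqrt{\log n}+2c+x\Big)
\le\sum_{k\ge0}4\cdot2^ke^{-(x_k+x)^2/2}
=4e^{-x^2/2}\sum_{k\ge0}e^{-xx_k}.
\]
This bound does not depend on $n$ and tends to zero as $x\to\infty$.

\emph{Step (ii): an unfavourable drift.} Choose a Lipschitz function
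$g:\R\to[-\eta,\eta]$ with $g=\eta$ outside $(0.15,0.75)$ and
$\int_{0.15}^{0.75}g=-\eta/2$. Then $b=b_0+g$ belongs to $H_0$. Up to a common
factor, $q=q_b$ equals $e^{\eta z}$ on $[-1,0.15]$ and $e^{\eta(z-1.1)}$ on
$[0.75,1]$. Hence
\[
\|K^0\|_q^2=\big(e^{-0.9\eta}+e^{-0.2\eta}+\epsilon^2\big)\|\phi\|_q^2
\le\tfrac32\epsilon^2\|\phi\|_q^2 .
\]
Consider the rational windows $\tau_j=(0,h_j)$ with $h_j=(1+j/n^2)^{-1}$,
$1\le j\le n$. For large $n$, every $K_{\tau_j}$ vanishes on $(0.15,0.75)$, so
$\int K_{\tau_j}(\eta-g)\ell_T=0$. By \eqref{eq:exact} and \eqref{eq:clt},
\begin{equation}\label{eq:lower}
\liminf_{T\to\infty}\Pr_b\big(T_T^\eta\ge r\big)\ge
\Pr\Big(\max_{j\le n}\big(\xi_j-\Upsilon_q(\tau_j)\big)>r\Big),\qquad
\xi_j=\frac{G_q[\tau_j]}{\|K_{\tau_j}\|_q}.
\end{equation}
As $n\to\infty$, we have $h_j\to1$ uniformly in $j$, while $K^1_{\tau_j}$
oscillates with frequency $n^4+jn^2$. By the Riemann--Lebesgue lemma, uniformly
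in $i$ and $j$,
\[
\int K_{\tau_i}K_{\tau_j}\,q
=\|K^0\|_q^2+\tfrac12\epsilon^2\|\phi\|_q^2\,\1_{\{i=j\}}+o(1).
\]
For large $n$, therefore, $\Upsilon_q(\tau_j)\le c$, and distinct $\xi_j$ have
correlation at most $4/5$. By Slepian's inequality, $\max_j\xi_j$ is
stochastically larger than
\[
\sqrt{4/5}\,\zeta_0+\sqrt{1/5}\,\max_{1\le j\le n}\zeta_j
=\sqrt{(2/5)\log n}+O_\Pr(1),
\]
where the $\zeta_j$ are independent and standard normal. Since
$\frac14<\frac12<\sqrt{2/5}$, Step~(i) and \eqref{eq:lower} prove the proposition
with $r=\frac12\sqrt{\log n}$ and $n$ large. \qed

\begin{remark}
Requiring the closed support of $K$ to be all of $[-1,1]$ does not rescue
\eqref{eq:main}. Let $E\subset(0.15,0.75)$ be compact and nowhere dense, of
measure $0.55$, and take $g=\eta-2\eta\1_E$. Add to $K^0$ the function $n^{-1}d$,
where $d$ is the distance to $\{|u|\ge1\}\cup\bigcup_jh_j^{-1}E$. The new kernel
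has support $[-1,1]$, and each $K_{\tau_j}$ vanishes on $E$. The added term is
non-negative, uniformly Lipschitz and at most $1/n$, so Step~(i) and the
covariance computation are unaffected. Finally, use drifts $b_0+g_T$, where
$g_T$ is Lipschitz, $|g_T|\le\eta$, $g_T=\eta$ outside $(0.15,0.75)$ and
$\int|g_T-g|\le1/T$. On $\cC_T$ we have
$\sqrt T\int K_{\tau_j}(\eta-g_T)\ell_T=O(T^{-1/2})$, so \eqref{eq:lower} holds
along these drifts with $q\propto p_g$.
\end{remark}

\end{document}
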